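# Thermalization at any temperature with a single few-site Lindblad dissipator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palmero, Xu, Guo and Poletti [arXiv:1901.05145] found numerically that a detailed-balanced two-site dissipator brings non-integrable chains close to a thermal state at high temperature. Here we construct a dissipator on $2r+3$ consecutive sites and prove that it thermalizes a translation-invariant ring at every positive temperature. For weak enough coupling, local observables at any distance from the bath are thermal at the bath temperature up to an error $e^{-cr\ln r+O(r)}$, uniformly in the length $L$. A bath of $O(\ln L/\ln\ln L)$ sites produces the whole thermal state in trace norm. We assume neither eigenstate thermalization nor non-integrability, but only a condition on degeneracies, which we verify for almost every XXZ ring in a tilted field of odd prime length. We also bound the relaxation time and the error of two-time correlations, and we give a two-site version for high temperatures.

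## I. Introduction

To study heat flow through a quantum many-body system one needs a model of a bath that imposes a known temperature. The model should also act on few sites, so that it can be used for large systems. These two requirements are hard to reconcile.

Global master equations, such as that of Davies [3], have the thermal state as an exact fixed point but require the spectrum of the whole system. More recent generators satisfy detailed balance exactly with quasi-local jump operators [4,5]. With a bath on *every* site, they thermalize spin chains at all temperatures [6,7], and at high temperature they can be truncated to a finite range with a controlled error [8].

Much less is known for a single, strictly local bath. Two-site dissipators were introduced in Ref. [2], and a detailed-balanced variant was studied numerically in Ref. [1]. There the temperatures inferred from different observables agree within about 1% at high temperature, but they must be calibrated against a reference state, and they saturate as the bath is cooled. Larger, weakly damped baths do better [9,10]. For interacting chains the evidence is perturbative or numerical, and Ref. [10] still finds a lowest reachable temperature. General arguments for thermalization invoke the eigenstate thermalization hypothesis [11,12]. On the negative side, *exact* thermalization by a strictly local Lindblad dissipator is generically impossible [13].

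Here we show that arbitrarily accurate thermalization is possible. To our knowledge, this is the first proof that one time-independent dissipator, of size independent of $L$, thermalizes an interacting chain at any temperature. Our setting differs from that of Ref. [1] in two ways. The chain is closed into a ring, and the dissipation rate must be small compared with the level spacing.

In Sec. II we introduce the Hamiltonians, and in Sec. III the dissipator. Sec. IV states and proves the main theorem and derives its consequences. Sec. V concludes. Three appendices contain the supporting estimates.

## II. Spin chain Hamiltonian

We consider a ring of $L$ spins $1/2$, with translation operator $T$ such that $T\sigma_l^aT^{-1}=\sigma_{l+1}^a$ for $a=x,y,z$. The Hamiltonian is
$$
H=\sum_{l=0}^{L-1}b_l,\qquad b_l=T^lb_0T^{-l},
$$
where $b_0$ acts on sites $0$ and $1$. We set $\hbar=k_B=1$ and choose the energy unit so that $\|b_0\|\le1$. The thermal state is $\rho_\beta=e^{-\beta H}/\mathrm{tr}\,e^{-\beta H}$. Our main example is
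$$
b_l=h_x\sigma^x_l+h_z\sigma^z_l+J(\sigma^x_l\sigma^x_{l+1}+\sigma^y_l\sigma^y_{l+1})+\Delta\sigma^z_l\sigma^z_{l+1}+D(\sigma^x_l\sigma^y_{l+1}-\sigma^y_l\sigma^x_{l+1}).\tag{1}
$$
For $D=0$ this is the model of Ref. [1] with periodic boundary conditions.

Some condition on $H$ is necessary, since a local bath cannot thermalize decoupled spins. We use one of the following.

**(A)** On each eigenspace of $H$, $T$ has a single eigenvalue $e^{ik}$.

**(B)** On each eigenspace of $H$, $T$ has no eigenvalues other than one pair $e^{\pm ik}$.

Condition (A) holds whenever the spectrum is non-degenerate. Condition (B) allows the degeneracy forced by reflection symmetry. In Appendix C we prove that, for every odd prime $L$, model (1) satisfies (A) for almost all parameters, and its $D=0$ version satisfies (B) for almost all $(h_x,h_z,J,\Delta)$. We denote by $g$ the smallest difference between distinct eigenvalues of $H$.

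Throughout we fix an arbitrary $\beta_0<\infty$ and take $0<\beta\le\beta_0$. The letters $C,c$ denote positive constants that depend only on $\beta_0$. The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$, and $\langle\xi,\zeta\rangle=\mathrm{tr}\,\xi^\dagger\zeta$.

## III. Few-site thermalizing baths

The master equation is
$$
\dot\rho=\mathcal L\rho=-i[H,\rho]+\gamma\mathcal D\rho,\qquad
\mathcal D=\sum_\Gamma\mathcal D_\Gamma,\qquad
\mathcal D_\Gamma\rho=\Gamma\rho\Gamma^\dagger-\tfrac12\{\Gamma^\dagger\Gamma,\rho\}.
$$
A weak bath induces transitions between eigenstates of $H$ at rates $\gamma|\Gamma_{mn}|^2$. These rates obey detailed balance if $\Gamma$ equals
$$
\tilde\Gamma=e^{-\beta H/2}\,\Gamma^\dagger e^{\beta H/2}.
$$
We therefore aim at detailed balance between the levels of the whole chain, rather than between the levels of the bath sites as in Ref. [1].

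### A. Detailed balance approach

The operators
$$
V_l^a=e^{-\beta H/4}\sigma_l^ae^{\beta H/4}
$$
satisfy $\tilde V=V$. They are the unfiltered case of the jump operators of Ref. [5], and they are not strictly local. Let $H_{l,r}$ be the sum of the bonds inside $[l-r,l+r]$, with $r\ge1$ and $L\ge2r+4$. Our dissipator consists of the nine jump operators
$$
\Gamma_l^a=e^{-\beta H_{l,r}/4}\sigma_l^ae^{\beta H_{l,r}/4},\qquad l=-1,0,1,\quad a=x,y,z.\tag{2}
$$
It acts on $2r+3$ sites. Appendix A shows that $\|V_l^a\|,\|\Gamma_l^a\|\le C$ and that
$$
\|\Gamma_l^a-V_l^a\|,\ \|\Gamma_l^a-\tilde\Gamma_l^a\|\le\delta_r:=\sum_{q>r}\frac{y^q}{q!}\le\frac{e^yy^{r+1}}{(r+1)!},\qquad y=2(e^{3\beta/2}-1).\tag{3}
$$

To measure how far a state is from detailed balance at site $l$, we define, for any matrix $\xi$,
$$
\partial_l^a\xi=V_l^a\xi-\xi V_l^{a\dagger},\qquad 
d_l(\xi)=\Big(\sum_a\|\partial_l^a\xi\|_2^2\Big)^{1/2}.
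$$
Each $d_l$ is a seminorm with $d_l(\xi)\le C\|\xi\|_2$. Writing $\xi=e^{-\beta H/4}Xe^{-\beta H/4}$ gives
$$
\partial_l^a\xi=e^{-\beta H/4}[\sigma_l^a,X]e^{-\beta H/4},\tag{4}
$$
so in particular $d_l(\rho_\beta^{1/2})=0$.

### B. Entropy production

For exactly detailed-balanced generators, small entropy production is known to imply approximate detailed balance of the state [14]. We need a version for jump operators that violate detailed balance slightly. For a full-rank state $\rho$ commuting with $H$, let
$$
S_\Gamma(\rho)=-\mathrm{tr}[(\mathcal D_\Gamma\rho)(\ln\rho+\beta H)].
$$

**Lemma 1.** *For any operator $\Gamma$ and any $l,a$,*
$$
S_\Gamma(\rho)\ge-2\|\Gamma-\tilde\Gamma\|^2,\qquad
S_\Gamma(\rho)\ge\tfrac12\|\partial_l^a\rho^{1/2}\|_2^2-2\|\Gamma-\tilde\Gamma\|^2-2\|\Gamma-V_l^a\|^2 .
$$

*Proof.* Work in a common eigenbasis of $\rho$ and $H$. Let $p_n$ and $\pi_n$ be the eigenvalues of $\rho$ and $\rho_\beta$, and put $x_n=\sqrt{p_n/\pi_n}$. Then
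$$
S_\Gamma=2\sum_{n,m}\pi_nx_n^2|\Gamma_{mn}|^2\ln(x_n/x_m).
$$
For each unordered pair, labelled so that $x_n\ge x_m$, set $t=x_n-x_m$, $\lambda=\ln(x_n/x_m)$ and
$$
u=\sqrt{\pi_n}|\Gamma_{mn}|,\qquad v=\sqrt{\pi_m}|\Gamma_{nm}|=\sqrt{\pi_n}|\tilde\Gamma_{mn}|,\qquad w=\sqrt{\pi_n}|(V^a_l)_{mn}|.
$$
Since $2t/(x_n+x_m)\le\lambda\le t/x_m$, the contribution of the pair is
$$
\begin{aligned}
2\lambda u^2(x_n^2-x_m^2)-2\lambda x_m^2(v^2-u^2)
&\ge4u^2t^2-2x_mt\,|u-v|\,(2u+|u-v|)\\
&\ge2u^2t^2-2(u-v)^2x_n^2 .
\end{aligned}
$$
The last step uses $4x_mtu|u-v|\le2u^2t^2+2x_m^2(u-v)^2$. Summed over pairs, $(u-v)^2x_n^2$ is at most $\sum_{n,m}p_n|(\Gamma-\tilde\Gamma)_{mn}|^2\le\|\Gamma-\tilde\Gamma\|^2$. This proves the first inequality.

For the second, use $2u^2t^2\ge w^2t^2-2(u-w)^2x_n^2$. The sum of $(u-w)^2x_n^2$ is at most $\|\Gamma-V_l^a\|^2$ in the same way. By Eq. (4), both off-diagonal elements of $\partial_l^a\rho^{1/2}$ belonging to the pair have modulus $wt$, and the diagonal elements vanish. Hence the sum of $w^2t^2$ is $\frac12\|\partial_l^a\rho^{1/2}\|_2^2$. ∎

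## IV. Results

We state the result for approximately stationary states, which covers both steady states and time averages. A subscript $A$ denotes the reduced state on the set of sites $A$.

**Theorem.** *Let $H$ satisfy (A) or (B), and set $\alpha=1$ in case (A) and $\alpha=1/6$ in case (B). Let $\mathcal L$ have the jump operators (2), and let $\rho$ be any state with $\|\mathcal L\rho\|_1\le\gamma\eta$. Define*
$$
\kappa=\eta+\gamma/g,\qquad \varepsilon^2=\delta_r^2+\kappa\,[L+\ln(1/\kappa)],
$$
*and suppose that $\kappa,\varepsilon\le1/2$. Then, for every block $A$ of $\ell\le L$ consecutive sites, anywhere on the ring,*
$$
\|\rho_A-(\rho_\beta)_A\|_1\le C\,\varepsilon^\alpha\sqrt{\ell+\ln(1/\varepsilon)} .\tag{5}
$$

We first establish detailed balance at the bath (Sec. IV A), then carry it around the ring (Sec. IV B), and finally deduce Eq. (5) (Sec. IV C).

### A. Detailed balance at the bath

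Let $\mathcal P$ be the map that removes the matrix elements between different eigenspaces of $H$. Fix an integrable function $f$ with $\int f(t)e^{-i\omega t}dt=1/\omega$ for $|\omega|\ge1$. One exists, because a smooth extension of $1/\omega$ is square integrable together with its derivative. Comparing matrix elements gives
$$
\rho-\mathcal P\rho=\frac1g\int f(t)\,e^{-iHt/g}[H,\rho]\,e^{iHt/g}\,dt .
$$
As $\|[H,\rho]\|_1\le C\gamma$, we obtain $\|\rho-\mathcal P\rho\|_1\le C\gamma/g$. Also $\mathcal P\mathcal L=\gamma\mathcal P\mathcal D$, so $\|\mathcal P\mathcal D\rho\|_1\le\eta$.

The state $\rho_0=(1-\kappa)\mathcal P\rho+\kappa2^{-L}\mathbb 1$ therefore has full rank, commutes with $H$, and satisfies
$$
\|\rho-\rho_0\|_1\le C\kappa,\qquad\|\mathcal P\mathcal D\rho_0\|_1\le C\kappa .\tag{6}
$$
The operator $\ln\rho_0+\beta H$ commutes with $H$ and has norm at most $C[L+\ln(1/\kappa)]$. Hence
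$$
\sum_\Gamma S_\Gamma(\rho_0)\le C\kappa[L+\ln(1/\kappa)].\tag{7}
$$
Set $\psi=\rho_0^{1/2}$, so that $\|\psi\|_2=1$. Lemma 1 and Eqs. (3) and (7) give
$$
d_l(\psi)\le C\varepsilon\qquad\text{for }l=-1,0,1.\tag{8}
$$

### B. Detailed balance far from the bath

**Lemma 2.** *For every site $l$, $d_l(\psi)\le C\varepsilon^\alpha$.*

*Proof.* The map $\mathcal S\xi=T\xi T^{-1}$ is unitary for $\|\cdot\|_2$, and $d_{l+1}(\mathcal S\xi)=d_l(\xi)$. Therefore
$$
d_l(\psi)\le d_0(\psi)+C\|\psi-\mathcal S^l\psi\|_2 .\tag{9}
$$
Under (A), every operator commuting with $H$ commutes with $T$, so $\mathcal S\psi=\psi$ and we are done. This homogeneity of stationary states was exploited for closed systems in Refs. [15,16].

Under (B), $\psi$ can contain standing waves, and we must show that the bath removes them. Write $\psi=\psi_0+\chi$, where $\psi_0$ commutes with $T$ and $\chi$ collects the blocks between momenta $k$ and $-k$ with $e^{ik}\neq e^{-ik}$. The two parts are orthogonal. Moreover, $\chi$ is fixed by a second unitary map, which commutes with $\mathcal S$:
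$$
\mathcal U\xi=T\xi T,\qquad\mathcal U\chi=\chi .
$$
Define $\partial^a_{l,l'}\xi=V_l^a\xi-\xi V_{l'}^{a\dagger}$, so that $\partial^a_{l,l}=\partial^a_l$ and
$$
\mathcal U\,\partial^a_{l,l'}=\partial^a_{l+1,l'-1}\,\mathcal U .\tag{10}
$$
For $l\ne l'$, the Pauli algebra gives
$$
(5+\boldsymbol\sigma_l\cdot\boldsymbol\sigma_{l'})\sum_a(\sigma_l^a-\sigma_{l'}^a)^2=24 .
$$
We conjugate this identity with $e^{-\beta H/4}$ and use $(V_l^a-V_{l'}^a)\xi=(\partial^a_{l,l'}-\partial^a_{l'})\xi$. For every $\xi$ we obtain
$$
\xi=\sum_aK^a_{l,l'}\,(\partial^a_{l,l'}-\partial^a_{l'})\,\xi,\qquad
K^a_{l,l'}=\frac1{24}\Big(5+\sum_{a'}V_l^{a'}V_{l'}^{a'}\Big)(V_l^a-V_{l'}^a),\tag{11}
$$
with $\|K^a_{l,l'}\|\le C$.

*Step 1: the defect grows at most linearly.* The matrix $\varphi=\psi-\mathcal S\psi=\chi-\mathcal S\chi$ is fixed by $\mathcal U$. By Eq. (10), $\|\partial^a_{2,0}\varphi\|_2=\|\partial^a_1\varphi\|_2$. Equation (11) with $(l,l')=(2,0)$ and Eq. (8) then give
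$$
\|\varphi\|_2\le C[d_1(\varphi)+d_0(\varphi)]\le C[d_{-1}(\psi)+d_0(\psi)+d_1(\psi)]\le C\varepsilon .
$$
Thus $\|\psi-\mathcal S^l\psi\|_2\le C|l|\varepsilon$, and by Eq. (9)
$$
d_l(\psi)\le C(1+|l|)\varepsilon .\tag{12}
$$
Let $N=\lceil\varepsilon^{-2/3}\rceil$. If $L\le2N$, Eq. (12) already proves the lemma, so assume $L>2N$.

*Step 2: the matrices $\mathcal U^j\psi$ are nearly orthogonal.* Fix $0<j<N$ and put $\psi'=\mathcal U^j\psi$. For $1\le l\le N$, Eqs. (10) and (12) give
$$
\|\partial^a_{l+2j,l}\psi'\|_2=\|\partial^a_{l+j}\psi\|_2\le CN\varepsilon .
$$
Define the maps $\mathcal M_l=\sum_aK^a_{l+2j,l}\,\partial_l^a$. By Eq. (12), $\|\mathcal M_l\psi\|_2\le CN\varepsilon$. The sites $l+2j$ and $l$ are distinct, so we can apply Eq. (11) to $\psi'$. Averaging over $l=1,\dots,N$ yields
$$
|\langle\psi,\psi'\rangle|\le CN\varepsilon+\frac1N\Big\|\sum_l\mathcal M_l^\dagger\psi\Big\|_2 ,
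$$
where the adjoint refers to $\langle\cdot,\cdot\rangle$. Next,
$$
\Big\|\sum_l\mathcal M_l^\dagger\psi\Big\|_2^2=\Big\|\sum_l\mathcal M_l\psi\Big\|_2^2+\sum_{l,l'}\langle\psi,[\mathcal M_l,\mathcal M_{l'}^\dagger]\psi\rangle .
$$
By Appendix A, $\mathcal M_l$ is within $Ce^{-s}$ of a map built from left and right multiplications by operators supported within distance $s$ of $\{l,l+2j\}$. The commutator therefore decays exponentially in the distance between $\{l,l+2j\}$ and $\{l',l'+2j\}$. For given $l$, each distance occurs for at most eight values of $l'$, so the double sum is at most $CN$. It follows that
$$
|\langle\psi,\mathcal U^j\psi\rangle|\le C(N\varepsilon+N^{-1/2})\le C\varepsilon^{1/3}.
$$

*Step 3: the standing waves are small.* Let $\bar\psi=N^{-1}\sum_{j=0}^{N-1}\mathcal U^j\psi$. Since $\mathcal U\chi=\chi$, we have $\|\chi\|_2^2=\langle\chi,\psi\rangle=\langle\chi,\bar\psi\rangle$. By Step 2,
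$$
\|\chi\|_2^2\le\|\bar\psi\|_2^2\le N^{-1}+C\varepsilon^{1/3}\le C\varepsilon^{1/3}.
$$
Hence $\|\psi-\mathcal S^l\psi\|_2\le2\|\chi\|_2\le C\varepsilon^{1/6}$ for all $l$, and Eq. (9) finishes the proof. ∎

### C. Static observables

We use two results of Bergamaschi and Chen [6]. Let $\tau$ be the thermal state of any open chain $\Lambda$ of spins $1/2$ with nearest-neighbour terms of norm at most one. First, their auxiliary generator $\mathcal K$ has a size-independent gap (see Ref. [17] for a related result). Explicitly, for all operators $X$,
$$
\min_{z\in\mathbb C}\|\tau^{1/4}(X-z)\tau^{1/4}\|_2^2\le C\sum_{l\in\Lambda}\sum_a\|\tau^{1/4}[\sigma_l^a,X]\tau^{1/4}\|_2^2 .\tag{13}
$$
Second, for $X$ and $Y$ supported on intervals at distance $s$,
$$
|\mathrm{tr}(\tau XY)-\mathrm{tr}(\tau X)\,\mathrm{tr}(\tau Y)|\le C\|X\|\|Y\|e^{-cs}.\tag{14}
$$
The constants depend only on the temperature. They are uniform for $\beta\le\beta_0$, as one sees by applying the results at $\beta_0$ to a rescaled Hamiltonian.

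Let $\Lambda$ be the block $A$ extended by $R$ sites on each side, and suppose first that $\ell+2R<L$. Write $H=H_\Lambda+H_{\Lambda^c}+W$, where $W$ contains the two bonds that leave $\Lambda$. Let $\tau$ be the thermal state of $H_\Lambda$, and set
$$
E=e^{-\beta H/4}e^{\beta(H-W)/4}.
$$
By Appendix A, $\|E^{\pm1}\|\le C$. We call a matrix *thermal on $\Lambda$* if it has the form
$$
\xi=E\,(\tau^{1/2}\otimes Z)\,E^\dagger\tag{15}
$$
for some matrix $Z$ on $\Lambda^c$. The matrix $\rho_\beta^{1/2}$ is of this form.

Write $E^{-1}\psi(E^\dagger)^{-1}=\tau^{1/4}X\tau^{1/4}$, where $X$ now acts on the whole ring. By Eq. (4), for $l\in\Lambda$,
$$
E^{-1}(\partial_l^a\psi)(E^\dagger)^{-1}=\tau^{1/4}[\sigma_l^a,X]\tau^{1/4}.
$$
Equation (13) compares two quadratic forms on the Hilbert space of matrices on $\Lambda$. It therefore persists after tensoring with the matrices on $\Lambda^c$, with $z$ replaced by such a matrix. Together with Lemma 2, it gives a $\xi$ that is thermal on $\Lambda$ and satisfies
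$$
\|\psi-\xi\|_2^2\le C\sum_{l\in\Lambda}d_l(\psi)^2\le C(\ell+2R)\,\varepsilon^{2\alpha}.\tag{16}
$$

Appendix B shows that the matrix $Z$ has almost no influence on $A$. For every $\xi$ of the form (15) and every $O$ supported on $A$,
$$
\big|\langle\xi,O\xi\rangle-\mathrm{tr}(\tau O)\|\xi\|_2^2\big|\le Ce^{-cR}\|O\|\,\|\xi\|_2^2 .\tag{17}
$$
We apply this both to $\xi$ and to $\rho_\beta^{1/2}$, and use $\mathrm{tr}(\rho_0O)=\langle\psi,O\psi\rangle$. The result is
$$
\|(\rho_0)_A-(\rho_\beta)_A\|_1\le C\big(\varepsilon^\alpha\sqrt{\ell+2R}+e^{-cR}\big).\tag{18}
$$
Here we may assume $\|\psi-\xi\|_2\le1$, since otherwise Eq. (16) makes the bound trivial.

If instead $\ell+2R\ge L$, we let $\Lambda$ contain all sites and let $W$ be a single bond. Then $\xi$ is a multiple of $\rho_\beta^{1/2}$, and the argument for Eq. (16) gives $\|\rho_0-\rho_\beta\|_1\le2\|\psi-\xi\|_2\le C\varepsilon^\alpha\sqrt L$. So Eq. (18) holds in this case too.

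Choosing $R=\lceil c^{-1}\ln(1/\varepsilon)\rceil$, and using Eq. (6) with $\kappa\le\varepsilon^2$, proves the theorem. ∎

For a steady state $\rho_s$ we have $\eta=0$. If $\delta_r\le1/4$ and
$$
\gamma\le\frac{g\,\delta_r^2}{L+\ln(1/\delta_r)},
$$
then $\varepsilon\le2\delta_r$. Equations (3) and (5) give
$$
\|(\rho_s)_A-(\rho_\beta)_A\|_1\le\sqrt\ell\;e^{-\alpha r\ln r+O(r)},\tag{19}
$$
uniformly in $L$ and in the position of $A$.

All local observables thus correspond to the bath temperature itself, and there is no lowest reachable temperature. At a given temperature, a local accuracy $\theta$ needs a bath whose size depends only on $\theta$. Accuracy $\theta$ for the entire state needs $r=O[\ln(L/\theta)/\ln\ln(L/\theta)]$.

Once the bound for $\ell=L$ is below one, the steady state is also unique. Otherwise, the normalized positive and negative parts of a difference of steady states would be two steady states at trace-norm distance two.

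### D. A two-site dissipator

Under (A) we can also stay within the two-site setting of Refs. [1,2]. Take the six jump operators
$$
\Gamma_l^a=\sigma_l^a-\frac\beta2[b_0,\sigma_l^a],\qquad l=0,1 .\tag{20}
$$

**Corollary.** *Under (A), the theorem holds for the jump operators (20), with $\alpha=1$ and with $\delta_r$ replaced by $\beta^2$.*

*Proof.* Equations (6) and (7) are unchanged. Since $\rho_0$ commutes with $T$, translating a jump operator does not change $S_\Gamma(\rho_0)$. After we translate $\Gamma_1^a$ back by one site, the two operators with index $a$ become $G\pm B$, where
$$
G=\sigma_0^a-\frac\beta4[H,\sigma_0^a],\qquad B=\frac\beta4[b_{-1}-b_0,\sigma_0^a].
$$
Now $\mathcal D_{G+B}+\mathcal D_{G-B}=2\mathcal D_G+2\mathcal D_{iB}$. The expansion of Appendix A shows that $G$ and $\tilde G$ are within $C\beta^2$ of $V_0^a$. The operator $iB$ is Hermitian, local and of norm $O(\beta)$, so it differs from $\widetilde{iB}$ by at most $C\beta^2$. Lemma 1 then gives $d_0(\psi)\le C\varepsilon$, which is all that case (A) uses. ∎

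As $\gamma\to0$, the local error is therefore $O(\beta^2\sqrt{\ln(1/\beta)})$ at high temperature, for all $L$. It is asymptotically smaller than the thermal signal, which is of order $\beta$, so no calibration of the temperature is needed to leading order.

### E. Relaxation and dynamical correlations

For any initial state, the time average $\bar\rho=t^{-1}\int_0^t\rho(t')\,dt'$ satisfies $\mathcal L\bar\rho=[\rho(t)-\rho(0)]/t$. The theorem thus applies with $\eta=2/(\gamma t)$. For small $\theta$ we have $\varepsilon=O(\theta)$ as soon as
$$
\delta_r\le\theta,\qquad \frac1{\gamma t},\ \frac\gamma g\ \le\ \frac{\theta^2}{L+\ln(1/\theta)} .
$$
At fixed accuracy, time-averaged local observables therefore thermalize in a time $O(L/\gamma)$.

This dependence on $L$ is optimal. The energy changes at a rate at most $\gamma\sum_\Gamma\|\Gamma\|\,\|[H,\Gamma]\|$, which does not grow with $L$, while the initial energy can differ from the thermal one by an extensive amount.

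We finally consider the two-time correlation studied in Ref. [1]. In a steady state,
$$
\Big|\mathrm{tr}\big[\sigma_l^+e^{\mathcal Lt}(\sigma_l^-\rho_s)\big]-\mathrm{tr}\big[e^{iHt}\sigma_l^+e^{-iHt}\sigma_l^-\rho_\beta\big]\Big|\le C\varepsilon^\alpha\sqrt{t+\ln(1/\varepsilon)}+C\gamma t .
$$
Indeed, by Duhamel's formula, replacing $e^{\mathcal Lt}$ with the unitary evolution costs at most $C\gamma t$. By the Lieb–Robinson bound [18], $e^{iHt}\sigma_l^+e^{-iHt}$ is within $\varepsilon$ of an operator on $C[t+\ln(1/\varepsilon)]$ consecutive sites. Equation (5) then applies.

## V. Conclusions

We have proved that a single dissipator on a few sites brings a translation-invariant ring to its thermal state at any positive temperature. The local error decreases faster than exponentially with the size of the bath and does not grow with the length of the ring. In particular, the lowest reachable temperatures seen in Refs. [1,10] are not a general limitation of local baths. The obstruction to exact thermalization [13] is compatible with errors as small as those in Eq. (19).

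The result has three main limitations. First, the coupling must be small compared with $g$, which is exponentially small in $L$. Some dependence on $g$ is unavoidable in the theorem: for a uniform field with an arbitrarily weak interaction, the magnetization outside the bath stays frozen for arbitrarily long. Second, the proof needs the bond that closes the ring, and it does not cover an open chain with a bath at one end. Third, we have verified (A) and (B) only for odd prime lengths, although the theorem holds for any length at which they are satisfied.

We have not optimized the exponent $1/6$ or the temperature dependence, and Eq. (3) is small only when $r$ is exponentially large in $\beta$. It would be interesting to find which transport properties allow a coupling that decreases only polynomially with $L$.

## Appendix A: Locality of the imaginary-time evolution

The estimates below are of the type introduced by Araki [19]. Let $O$ be supported on a block containing $p$ bonds, and let $H'$ and $H''$ be sums of subsets of the $b_l$. For $|z_1|+|z_2|\le3\beta/4$, expand
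$$
e^{z_1\mathrm{ad}_{H'}}e^{z_2\mathrm{ad}_{H''}}O,\qquad \mathrm{ad}_H=[H,\cdot\,],
$$
in nested commutators with individual bonds.

A term vanishes unless each bond touches the block generated so far. After $q$ new bonds have been added, the next commutator uses either one of the $p+q$ bonds already present or one of at most two new bonds. Each commutator multiplies the norm by at most two. The terms with $q$ new bonds thus have total norm at most $\|O\|F_q(u)$, where $u=2(|z_1|+|z_2|)$ and
$$
F_q'=(p+q)F_q+2F_{q-1},\qquad F_q(0)=\delta_{q,0},\qquad F_{-1}=0.
$$
The solution is
$$
F_q(u)=e^{pu}\frac{[2(e^u-1)]^q}{q!}\le e^{3\beta p/2}\,\frac{y^q}{q!}.\tag{A1}
$$

It follows that the evolved operator has norm at most $e^{C(1+p)}\|O\|$. It is within $e^{C(1+p)-s}\|O\|$ of an operator supported within distance $s$ of the original block. For bounded $p$, the terms with at least $n$ commutators have total norm $O(\beta^n)\|O\|$, for $n=1,2$.

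To prove Eq. (3), note that
$$
\tilde\Gamma_l^a=e^{-(\beta/2)\mathrm{ad}_H}e^{(\beta/4)\mathrm{ad}_{H_{l,r}}}\sigma_l^a ,
$$
and that replacing $H$ by $H_{l,r}$ in this formula gives $\Gamma_l^a$. Both $\tilde\Gamma_l^a-\Gamma_l^a$ and $V_l^a-\Gamma_l^a$ therefore consist of terms containing a bond outside $[l-r,l+r]$. Such terms have $q>r$, and Eq. (A1) with $p=0$ gives Eq. (3).

Finally, $E(z)=e^{-zH}e^{z(H-W)}$ solves
$$
E'(z)=-(e^{-z\,\mathrm{ad}_H}W)\,E(z),\qquad E(0)=\mathbb 1 .
$$
The coefficient has norm at most $C$ for $0\le z\le\beta/4$, so $\|E^{\pm1}\|\le C$. Truncating the coefficient gives an operator $E_s$, supported within distance $s$ of the bonds in $W$, with $\|E-E_s\|\le Ce^{-s}$.

## Appendix B: Insensitivity to the exterior of a block

We prove Eq. (17). We may assume that $R$ is large and, after subtracting a constant and rescaling, that $\mathrm{tr}(\tau O)=0$ and $\|O\|\le1$. Since $\|Z\|_2\le C\|\xi\|_2$, it suffices to show $|\langle\xi,O\xi\rangle|\le Ce^{-cR}\|Z\|_2^2$.

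Take an integer $s\le R/4-1$ and replace $E$ by $E_s$, at a cost $Ce^{-s}\|Z\|_2^2$. The operator $E_s$ acts on at most $4s+4$ sites. It is a sum of at most $4^{4s+4}$ Pauli strings $P\otimes Q$, with coefficients bounded by $C$. Here $Q$ acts on $\Lambda^c$, and $P$ acts on the $s+1$ sites at each end of $\Lambda$.

Expanding the four factors of $E_s$ produces at most $e^{C(1+s)}$ terms. Each is the product of a trace over $\Lambda^c$, bounded by $\|Z\|_2^2$, and a trace over $\Lambda$ of the form
$$
\mathrm{tr}\big(P_4\tau^{1/2}P_3\,O\,P_1\tau^{1/2}P_2\big)=\mathrm{tr}\big[\tau\,P_3OP_1\,(\tau^{1/2}P_2P_4\tau^{-1/2})\big].
$$
Split $P_2P_4$ into its left and right parts, and apply Appendix A to each part with truncation distance $\lfloor R/2\rfloor$. Up to an error $e^{C(1+s)-R/2}$, the trace equals $\mathrm{tr}(\tau B_1OB_2)$. The operators $B_1$ and $B_2$ have norm at most $e^{C(1+s)}$. They are supported on intervals to the left and to the right of $A$, at distance at least $R/4$ from it.

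We apply Eq. (14) first to $B_1$ and $OB_2$, and then to $O$ and $B_2$. Since $\mathrm{tr}(\tau O)=0$, this gives $|\mathrm{tr}(\tau B_1OB_2)|\le e^{C(1+s)-cR}$. Altogether,
$$
|\langle\xi,O\xi\rangle|\le\big(Ce^{-s}+e^{C(1+s)-cR}\big)\|Z\|_2^2 .
$$
Taking $s$ to be the integer part of a sufficiently small constant times $R$ proves Eq. (17).

## Appendix C: Degeneracies of the XXZ ring

We adapt the method of Ref. [15], where generic non-degeneracy was proved for nearest-neighbour rings of odd prime length.

Let $E_i$ be the eigenvalues of model (1). The products
$$
\prod_{i<j}(E_i-E_j)^2,\qquad\prod_{i<j<m}\big[(E_i-E_j)^2+(E_j-E_m)^2+(E_i-E_m)^2\big]
$$
are symmetric polynomials in the eigenvalues, and hence polynomials in the parameters. The first vanishes exactly when some level is degenerate. The second vanishes exactly when some level has multiplicity at least three. To show that either is nonzero almost everywhere, it suffices to find one point where it is nonzero.

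Let $L$ be an odd prime, $\omega=e^{2\pi i/L}$, and $h_x=\Delta=0$. By the Jordan–Wigner transformation, the eigenstates with $N$ up spins are Slater determinants labelled by $N$-element sets $I\subset\mathbb Z_L$. Their energies are
$$
h_z(2N-L)+4(-1)^{N-1}\mathrm{Re}[(J+iD)z_I],\qquad z_I=\sum_{j\in I}\omega^j .
$$
The only rational relation among the $\omega^j$ is that their sum vanishes. At fixed $N$, the number $z_I$ therefore determines $I$. For generic $(h_z,J,D)$ all the energies are distinct. This proves (A) for almost all parameters.

Now take $D=0$ and $J\ne0$, and let $n_j\in\{0,1\}$ be the occupation numbers of $I$. At fixed $N$, the energy determines $\mathrm{Re}\,z_I$, and hence all the sums $n_j+n_{-j}$. Degenerate states thus differ by flips $j\to-j$ in singly occupied pairs $\{j,-j\}$.

The $\Delta$ term moves at most two fermions and conserves $\sum_{j\in I}j$ modulo $L$. One flip changes this sum by $-2j\ne0$. Two flips change it by $-2(j+j')\ne0$, because $j$ and $j'$ belong to different pairs. The $\Delta$ term is therefore diagonal in each degenerate space. By Wick's theorem, its diagonal elements are
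$$
\Delta\Big[L-4N+\frac4L\big(N^2-|z_I|^2\big)\Big].
$$
The values of $\mathrm{Re}\,z_I$ and $|z_I|$ determine $z_I$ up to complex conjugation, and hence $I$ up to $I\to-I$. For small $\Delta\ne0$, every level at fixed $N$ thus has multiplicity at most two. A large $h_z$ separates the sectors with different $N$. Consequently all multiplicities are at most two for almost every $(h_x,h_z,J,\Delta)$.

For $D=0$, reflection commutes with $H$ and maps $T$ to $T^{-1}$. A level containing an eigenvalue $e^{ik}\ne1$ of $T$ therefore also contains $e^{-ik}$, which is different from $e^{ik}$ because $L$ is odd. These two exhaust the level, which proves (B).
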